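# The Capacity Pre-log of Multi-cell Massive MIMO under Pilot Contamination: An Interference Alignment Approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the downlink of a massive MIMO network with $N$ base stations (BSs), $M$ antennas per BS and $L=NK$ user terminals (UTs), in i.i.d. Rayleigh fading with coherence interval $T$. The BSs learn the channels from uplink pilots and share no user data. When a UT may receive independent streams from several BSs, we prove that for almost every set of path losses the sum capacity is $(d^\star+o(1))\log M$ as $M\to\infty$, where
$$d^\star=\max_{1\le\tau\le\min(L,T)}\Big(1-\frac{\tau}{T}\Big)\frac{NL\tau}{L+(N-1)\tau}.$$
The converse covers all pilot sequences and all codes, even with unlimited exchange of channel state information (CSI). The scheme that attains it exchanges only path losses. The pre-log $d^\star$ grows linearly in $N$, whereas linear beamforming attains at most $T/4$ in the whole network. If each UT must be served by its own BS alone, every cell still keeps at least half the pre-log of an isolated cell. In that case we also construct non-orthogonal pilots that give each UT a pre-log of at least $1-3(K/T)^{1/3}$, for every $N$.

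## I. Introduction

A BS in a massive multiple input multiple output (MIMO) system learns its channels from uplink pilots. The coherence interval is finite, so a large network must reuse pilots. A beam aimed at one UT then also reaches the other UTs on the same pilot, with the full array gain. Marzetta [2] showed that this *pilot contamination* makes the rates of conventional beamforming saturate as $M\to\infty$; see also [3].

Lakshminarayana, Assaad and Debbah [1] asked how much a network can achieve when its BSs share no data and exchange only channel statistics. With perfect local CSI, they proved that statistical coordination is asymptotically as good as centralized beamforming. Reference [4] extends this approach to correlated channels. Under pilot contamination, [1] gives a heuristic and leaves the optimal design open.

The known remedies either change the model or do not scale with the number of cells. Large-scale fading precoding [5] requires data sharing. Multi-cell minimum mean square error (MMSE) precoding [6] requires asymptotically linearly independent covariance matrices, which excludes i.i.d. fading. Blind estimation [7] relies on long coherence intervals and a power margin. With optimized pilots and linear beamforming, the pilot length still limits the set of UTs that can be supported [8], [9]. Decoding the contaminating signals gives unbounded rates [10], but $N$ signals decoded at one antenna must share a pre-log of one. To our knowledge, the capacity scaling in the i.i.d. downlink model of [1], [2] has not been determined.

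Our contributions are as follows.

- We find the exact capacity pre-log when a UT may receive independent streams from several BSs (Theorem 1). In a large network with $T\gg K$, it is about $1-2\sqrt{K/T}$ per UT. The optimal pilot length is about $\sqrt{KT}$, however many cells there are.
- We show that statistical coordination attains this pre-log, and that exchanging instantaneous CSI cannot raise it. Linear beamforming falls short by a factor proportional to $N$ (Proposition 3).
- For the case of one serving BS per UT, we give a new alignment scheme whose pre-log per UT tends to one as $T/K\to\infty$, uniformly in $N$ (Theorem 2). For $T\le3K$ we determine the pre-log in this case to within a factor $N/(N-1)$.
- All achievability results persist under spatial correlation, with no linear independence condition (Proposition 4).

Several ideas come from earlier work. The view of pilot-sharing UTs as an interference network appears in [5], [10]. Monomial alignment is due to Cadambe and Jafar [11], and its form for constant channels to Motahari et al. [12]. It was combined with zero-forcing in [13]. For orthogonal pilots and $\tau$ dividing $L$, the achievability part of Theorem 1 follows by applying [12] to each pilot. The expressions $NL\tau/(L+(N-1)\tau)$ and $K\tau/(K+\tau)$ are known as the degrees of freedom of networks with $\tau$ transmit antennas and *generic* channels [14], [15].

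Those results do not settle the present problem. Here the effective channels from all BSs to one UT are parallel. Moreover, their directions are pilots, which the designer may make degenerate, vary between blocks and tune to $M$. The main new ingredients are a converse valid for all such choices and the pilot construction of Section IV.

Our results concern $M\to\infty$ with $N,K,T$ fixed. This is the regime of [2], rather than the proportional regime of [1]. The alignment schemes converge slowly and are not proposed for practical array sizes. For one serving BS per UT and $T>3K$, our upper and lower bounds do not meet.

Section II gives the model and the first algorithm, and Section III determines the capacity pre-log. Section IV treats a single serving BS, and Section V treats spatial correlation. Sections VI and VII contain numerical values and conclusions. Proofs are in the appendices.

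*Notations:* Logarithms are natural and $[r]=\{1,\dots,r\}$. The order on Hermitian matrices is $\preceq$, and $\|\cdot\|_F$ is the Frobenius norm. "Almost every" refers to Lebesgue measure.

## II. System Model and Algorithm Description

### A. System Model

There are $N\ge2$ cells, each with one $M$-antenna BS and $K$ single-antenna UTs. Let $L=NK$. The channel between BS $j$ and UT $u$ is $h_{j,u}\sim\mathcal{CN}(0,\sigma_{j,u}I_M)$. It is constant over a block of $T\ge2$ channel uses, and independent across $j$, $u$ and blocks. The path losses $\sigma=(\sigma_{j,u})$ are positive, fixed and known.

A block starts with $\tau$ uplink symbols. UT $u$ has a pilot $\phi_u\in\mathbb C^\tau$, and BS $j$ observes
$$Y_j=\sum_u h_{j,u}\phi_u^H+Z_j\in\mathbb C^{M\times\tau}.\tag{1}$$
In each of the remaining $T-\tau$ data slots, UT $u$ receives
$$y_u(t)=\sum_j h_{j,u}^Hx_j(t)+z_u(t).\tag{2}$$
All noise entries are i.i.d. $\mathcal{CN}(0,1)$. The pilots and their length are part of the design. They may change between blocks and depend on $M$ and $\sigma$, but not on the messages or the fading. There is no feedback from the UTs.

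BS $j$ holds a message $W_{j,u}$ for UT $u$. The messages are independent, and no BS knows the messages of another. A BS maps its messages, its private randomness and the pilot observations to a signal spanning any number of blocks. For every value of the pilot observations, its expected energy in each block is at most $TP$, with $P>0$ fixed.

Let $C(M)$ be the sum capacity per channel use. Let $C_{\rm fix}(M)\le C(M)$ be the sum capacity under *fixed association*, where $W_{j,u}$ is empty unless $u$ belongs to cell $j$. The *pre-log* of a rate is its coefficient of $\log M$ as $M\to\infty$.

In the converse, every node knows all pilot observations in advance, the UTs know all channels, and the pilot energy is unlimited. In the achievability results, BS $j$ uses only its current $Y_j$, the UTs know nothing about the fading, and the pilots are fixed vectors of arbitrarily small energy. The results therefore hold for every model in between.

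### B. Algorithm Design

Let BS $j$ use its pilot observation as a beamforming matrix:
$$x_j(t)=Y_js_j(t)/M,\qquad s_j(t)\in\mathbb C^\tau .$$
The vector $h_{j,u}^HY_j/M$ has mean $\sigma_{j,u}\phi_u^H$ and variance $O(1/M)$. Inputs with $\|s_j\|^2=O(M)$ therefore give
$$y_u(t)=\sum_j\sigma_{j,u}\phi_u^Hs_j(t)+e_u(t),\qquad \mathbb E|e_u(t)|^2=O(1).\tag{3}$$
This is a network with $\tau$ inputs per BS and a signal to noise ratio of order $M$. Its gains do not depend on the fading.

For a finite set $\mathcal G$ of generators, define
$$\mathcal A(\mathcal G,n)=\Big\{\prod_{g\in\mathcal G}g^{k_g}:0\le k_g<n\Big\}.$$
Then $g\,\mathcal A(\mathcal G,n)\subset\mathcal A(\mathcal G,n+1)$ for $g\in\mathcal G$, and the sizes of these two sets have ratio tending to one.

The pilots below are real, so we describe only the real part of $s_j(t)$. The imaginary part carries an independent copy. Data symbols $b$ lie in $[Q]$, and $\theta$ is a fixed real number. Appendix B specifies $Q$, $\theta$ and the amplitude $A$.

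---

**Algorithm 1 (Pilot Reuse with Alignment).** Choose a divisor $S$ of $N$, a pilot length $\tau\le\min(SK,T)$ and an integer $n$.

- Split the cells into clusters of $S$. Every BS serves all $SK$ UTs of its cluster, and these UTs are given distinct labels $k(u)\in[SK]$.
- A UT with label $k$ uses the pilot $(1,k,\dots,k^{\tau-1})^T$.
- For $\gamma\in[SK]$, let $J_\gamma$ be the window of $\tau$ cyclically consecutive labels starting at $\gamma$. For $k\in J_\gamma$, let $f_{\gamma,k}\in\mathbb Z^\tau$ be the coefficient vector of $\prod_{k'\in J_\gamma\setminus\{k\}}(z-k')$.
- Let $\mathcal G_\gamma$ contain all $\sigma_{j,u}$ except those for which $j$ serves $u$ and $k(u)\in J_\gamma$. Put $\mathcal A_\gamma(n)=\theta^\gamma\mathcal A(\mathcal G_\gamma,n)$.
- BS $j$ sends
$$s_j=A\sum_\gamma\sum_{k\in J_\gamma}\sum_{\alpha\in\mathcal A_\gamma(n)}b_{j,\gamma,k,\alpha}\,\alpha\,f_{\gamma,k},$$
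where $b_{j,\gamma,k,\alpha}$ is intended for the UT with label $k$ in its cluster.

---

### C. Signaling Overhead

The BSs of a cluster carry independent data, so the only shared information is $\sigma$. An accuracy of $O(M^{-1/2})$ suffices (Appendix B). Each path loss is therefore exchanged once, with about $\frac12\log_2M$ bits. Nothing is exchanged at the time scale of the fading.

## III. Capacity Analysis

Define
$$d^\star=\max_{1\le\tau\le\min(L,T)}\Big(1-\frac\tau T\Big)\frac{NL\tau}{L+(N-1)\tau},\tag{4}$$
where $\tau$ is an integer.

**Theorem 1.** *For almost every $\sigma$,*
$$\lim_{M\to\infty}\frac{C(M)}{\log M}=d^\star .$$

The theorem follows from Propositions 1 and 2 below. Its hypothesis holds with probability one whenever the path losses have a joint density, for instance under independent log-normal shadowing.

### A. Achievable Pre-log

**Proposition 1.** *For almost every $\sigma$, Algorithm 1 gives each UT a pre-log arbitrarily close to*
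$$\Big(1-\frac\tau T\Big)\frac{\tau}{K+\tau}\quad\text{if }S<N,\qquad\Big(1-\frac\tau T\Big)\frac{N\tau}{L+(N-1)\tau}\quad\text{if }S=N.$$

*Proof.* See Appendix C. ∎

### B. Converse for Arbitrary Pilots

**Proposition 2.** *For every $\sigma$ with positive entries, $\limsup_{M\to\infty}C(M)/\log M\le d^\star$.*

*Proof.* See Appendix D. ∎

The proof weighs two effects. Information that a BS places in a direction of the pilot space can be delivered to its UTs, but it also interferes with every UT whose pilot sees that direction. Crowded directions are expensive and sparse ones are cheap. We order the directions from crowded to sparse, reveal the crowded ones to the UTs, and obtain one bound for each stopping point. A suitable average of these bounds does not depend on the code.

The ordering comes from a power allocation in a dual uplink. It equalizes the quantities $\mathrm{SINR}/(1+\mathrm{SINR})$, which also appear in the feasibility condition of [1].

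To describe large networks, let
$$\delta=\max_{\tau\in[T]}\Big(1-\frac\tau T\Big)\frac{\tau}{K+\tau}.$$

**Corollary 1.** *For every $N\ge2$,*
$$\delta\le\frac{d^\star}{L}\le\frac{N}{N-1}\,\delta .$$
*If $x=K/T\le1$, then $|\delta-(1-2\sqrt x)|\le2x$.*

*Proof.* The last factor in (4), divided by $L$, is $\tau/(K+\tau-\tau/N)$. This gives the upper bound. It also gives the lower bound if $\delta$ is attained at some $\tau\le L$. Otherwise, take $\tau=L$ in (4).

Over real $\tau$, the function defining $\delta$ is concave, with maximum $(\sqrt{1+x}-\sqrt x)^2\le1-2\sqrt x+2x$ at
$$\tau^\star=\sqrt{K^2+KT}-K.\tag{5}$$
The choice $\tau=\lceil\sqrt{KT}\rceil$ gives $\delta\ge1-\tau/T-K/\tau\ge1-2\sqrt x-x$. ∎

By Proposition 1, $\delta$ is attained with any divisor $S$ of $N$ for which $SK\ge\lceil\tau^\star\rceil$. Thus about $\sqrt{T/K}$ serving BSs per UT suffice.

### C. Comparison with Linear Beamforming

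By *linear beamforming* we mean that each BS sends a linear function of independent Gaussian symbols, and each UT treats the symbols of the other UTs as noise. The precoders may depend on all pilot observations and may span many blocks. This class includes the algorithms of [1], with any scheduling and power control.

**Proposition 3.** *With linear beamforming, the sum pre-log is at most*
$$\max_{\tau\le\min(L,T)}\tau(1-\tau/T)\le T/4 .$$

*Proof.* See Appendix E. ∎

**Example 1: Isolated cell.** For $N=1$, the reduced channel (7) of Appendix D is a broadcast channel with $\tau$ inputs and $K$ outputs. Its pre-log is at most $\min(\tau,K)$ per data slot, and orthogonal pilots attain this value. An isolated cell therefore has pre-log $d_{\rm iso}=\max_{\tau\le\min(K,T)}\tau(1-\tau/T)$.

**Example 2: Separable path losses.** If $\sigma_{j,u}=\beta_j\beta'_u$, every UT in (7) observes the single vector $\sum_j\beta_js_j\in\mathbb C^\tau$. No code can then exceed the pre-log $T/4$. Hence "almost every" cannot be replaced by "every" in Theorem 1.

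## IV. Incorporating Fixed Association

We now require each UT to be served by its own BS alone, as in [1], [2]. Let $d_{\rm fix}=\liminf_{M\to\infty}C_{\rm fix}(M)/\log M$.

Algorithm 1 with $S=1$ needs $\tau\le K$, so it cannot give a UT a pre-log above $1/2$. To go further we use non-orthogonal pilots, and choose pilots and beams to be rational functions of $\theta$. The signal of a BS has many poles at its own UT and few poles at any other UT. These few poles vary from link to link. However, they can be merged with the path loss of the link, and the alignment then removes both together.

---

**Algorithm 2 (Pole Alignment).** Choose integers $n$ and $r\ge1$ with $\tau=r^2K\le T$. Reserve $r^2$ pilot coordinates for the $k$-th UTs of all cells, for each $k\in[K]$. This splits (3) into $K$ separate networks. In each of them, index the UTs by their cells $v\in[N]$ and the coordinates by $(i,l)\in[r]^2$, and proceed as follows.

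- Pick distinct integers $p_{i,c}$ for $i\in[r]$ and $c\in[r]^N$. Put $\kappa=r^{N-1}$ and, for $j\ne v$,
$$w_i(z)=\prod_{c}(z-p_{i,c}),\qquad g_{v,i,l}(z)=\prod_{c:\,c_v=l}(z-p_{i,c}),\qquad q_{j,v}(z)=\prod_i\prod_{c:\,c_j=c_v}(z-p_{i,c}).$$
These polynomials have degrees $r\kappa$, $\kappa$ and $r\kappa$.
- Entry $(i,l)$ of the pilot of UT $v$ is $1/g_{v,i,l}(\theta)$.
- For $0\le e<\kappa$, let $f_{j,i,l,e}$ be the vector whose only nonzero entry is $\theta^ew_i(\theta)/g_{j,i,l}(\theta)$, in position $(i,l)$.
- Let $\mathcal G=\{\sigma_{j,v}/q_{j,v}(\theta):j\ne v\}$. BS $j$ sends
$$s_j=A\sum_{\alpha\in\mathcal A(\mathcal G,n)}\sum_{i,l,e}b_{j,\alpha,i,l,e}\,\alpha\,f_{j,i,l,e},$$
where all symbols are intended for UT $j$.

---

**Theorem 2.** *For every $N\ge2$ and almost every $\sigma$, the following hold. The lower bounds are attained with equal pre-logs for all UTs.*

*(a) $d_{\rm fix}\ge Nd_{\rm iso}/2$.*

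*(b) If $T\le3K$, then $\delta\le d_{\rm fix}/L\le\frac N{N-1}\delta$.*

*(c) For every integer $r\ge1$ with $r^2K\le T$,*
$$\frac{d_{\rm fix}}{L}\ge\Big(1-\frac{r^2K}{T}\Big)\frac{r^2}{r^2+2r-1}.\tag{6}$$
*In particular, $d_{\rm fix}/L\ge1-3(K/T)^{1/3}$.*

*Proof.* For (a), use Proposition 1 with $S=1$, and note that $K/(K+\tau)\ge1/2$ for $\tau\le K$. If $T\le3K$, then $\tau^\star\le K$ in (5), so $S=1$ attains $\delta$. Proposition 2 and Corollary 1 complete (b). Part (c) is proved in Appendix F. ∎

In a large network with fixed association, the loss in pre-log per UT therefore lies between $2\sqrt{K/T}-2K/T$ and $3(K/T)^{1/3}$. We do not know the correct exponent.

## V. Impact of Spatial Correlation

**Proposition 4.** *Proposition 1 and the lower bounds of Theorem 2 remain true for independent channels $h_{j,u}\sim\mathcal{CN}(0,R_{j,u})$ with $\operatorname{tr}R_{j,u}=M\sigma_{j,u}$ and $\sup_M\|R_{j,u}\|<\infty$.*

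*Proof.* The channel law enters the achievability proofs only through Lemma 4, which is proved under these assumptions in Appendix B. ∎

The algorithms use only the traces of the covariance matrices. Together with Proposition 2, this shows that i.i.d. fading is the worst case in this class, and that $d^\star$ is the exact pre-log that can be guaranteed over it.

## VI. Numerical Results

The table evaluates our formulas for the pre-log per UT, with $K=10$ and $T=200$. An isolated cell gives $0.95$.

| $N$ | 7 | 19 | 61 | $\infty$ |
|---|---|---|---|---|
| Upper bound for linear beamforming | 0.650 | 0.263 | 0.082 | 0 |
| Capacity, $d^\star/L$ | 0.723 | 0.669 | 0.650 | 0.642 |

With fixed association, (6) guarantees $0.475$ for every $N$. It guarantees $0.585$ for $T=1000$ and $0.759$ for $T=10^4$. The corresponding values of $\delta$ are $0.819$ and $0.939$.

## VII. Conclusion

We determined how the downlink capacity of a pilot-contaminated network without data sharing grows with the number of antennas. The pre-log per UT stays bounded away from zero however many cells share the pilots, and statistical coordination attains the optimal value. Reaching it requires more than linear beamforming. Open problems include the exact pre-log under fixed association for $T>3K$, the value of feedback from the UTs, and schemes that realize part of the gain at moderate $M$.

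## Appendix A: Some Relevant Results

**Lemma 1** (Kleinbock and Margulis [16, Theorem A]). *Let $g_1,\dots,g_\mu$ be real rational functions of several real variables, linearly independent over $\mathbb R$. At almost every point, for every $\epsilon>0$, there is $c>0$ such that*
$$\Big|\sum_lq_lg_l\Big|\ge c\,\|q\|_\infty^{-(\mu-1)-\epsilon}\qquad\text{for all }q\in\mathbb Z^\mu\setminus\{0\}.$$

This is the extremality theorem of [16], applied to the analytic functions $g_l/g_\mu$ on balls that avoid their poles. That theorem allows finitely many exceptional $q$. Outside a null set these give nonzero sums, so they only affect $c$.

**Lemma 2.** *Let $\xi\in\mathbb C^p$ be random and let $z\sim\mathcal{CN}(0,I)$ be independent of $(\xi,\mathcal F)$. For $\gamma\ge\gamma'>0$,*
$$I(\xi;\sqrt\gamma\,\xi+z\,|\,\mathcal F)\le I(\xi;\sqrt{\gamma'}\,\xi+z\,|\,\mathcal F)+p\log(\gamma/\gamma').$$

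*Proof.* An observation with power gain $\gamma$ is equivalent to two observations with gains $\gamma'$ and $\gamma-\gamma'$ and independent noises. A multiple of the first predicts the second with error variance $\gamma/\gamma'$ per entry. ∎

The next lemma is an entropic inequality of Brascamp–Lieb type, cf. [17]. We prove it by volume sampling [18].

**Lemma 3.** *Let $V\in\mathbb C^{\tau\times L}$ have columns $v_u$, and let $\ell_u=v_u^H(I+VV^H)^{-1}v_u$. Let $o=V^Hs+z$, where $\mathbb E\|s\|^2\le1$ and $z\sim\mathcal{CN}(0,I)$ is independent of $(s,\mathcal F)$. Then*
$$I(s;o\,|\,\mathcal F)\le\sum_u\ell_u\,I(s;o_u\,|\,\mathcal F)+L\log2 .$$

*Proof.* For $\mathcal U\subseteq[L]$ put $D_{\mathcal U}=\log\det(I+V_{\mathcal U}^HV_{\mathcal U})$, and let $D=D_{[L]}$. The $o_u$ are conditionally independent given $(s,\mathcal F)$, so
$$I(s;o|\mathcal F)\le\sum_{u\in\mathcal U}I(s;o_u|\mathcal F)+I(s;o_{\mathcal U^c}|o_{\mathcal U},\mathcal F).$$

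Predict $o_{\mathcal U^c}$ from $o_{\mathcal U}$ with the linear MMSE filter designed for $s\sim\mathcal{CN}(0,I)$. For that input, the error covariance has log-determinant $D-D_{\mathcal U}$. Since $\mathbb E\,ss^H\preceq I$, the actual error has no larger second-moment matrix. The last mutual information is therefore at most $D-D_{\mathcal U}$.

The expansion of $\det(I+V^HV)$ in principal minors shows that
$$\pi(\mathcal U)=e^{-D}\det(V_{\mathcal U}^HV_{\mathcal U})$$
is a probability distribution. Scaling $v_u$ by $e^{a/2}$ and differentiating $D$ at $a=0$ gives $\pi(u\in\mathcal U)=\ell_u$. Also $D-D_{\mathcal U}\le-\log\pi(\mathcal U)$, whose mean is at most $L\log 2$. Averaging over $\pi$ proves the lemma. ∎

## Appendix B: Decoding of Aligned Signals

**Lemma 4.** *Let the channels be as in Proposition 4. Let the pilots $\phi_u$ and finitely many vectors $v_{j,i}$ be real, with entries that are rational functions of $\theta$ and of $(\sigma,\theta)$, respectively. Let each integer symbol $b_{j,i}$ be intended for one UT. Suppose that for every $u$,*
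$$\sum_{j,i}b_{j,i}\,\sigma_{j,u}\phi_u^Tv_{j,i}=\sum_{l=1}^\mu c_{u,l}(b)\,g_{u,l}(\sigma,\theta),$$
*where*

- *the $g_{u,l}$, $l\in[\mu]$, are rational functions that are linearly independent over $\mathbb R$;*
- *the $c_{u,l}$ are linear forms with integer coefficients;*
- *the values $c_{u,l}(b)$, $l\in[\mu]$, determine the $\nu$ symbols intended for $u$.*

*Then for almost every $(\sigma,\theta)$, each UT can be given a pre-log arbitrarily close to $(1-\tau/T)\nu/\mu$.*

*Proof.* Constants in this proof do not depend on $M$. We have $\mathbb E\|Y_j\|_F^2=c_jM$ and $\operatorname{Var}\|Y_j\|_F^2=O(M)$. Let BS $j$ stay silent in a block if $\|Y_j\|_F^2>2c_jM$, which has probability $O(1/M)$. Otherwise it sends $Y_js_j/M$. The power constraint then holds whenever $\|s_j\|^2\le c_0M$, for a small constant $c_0$.

Next,
$$\operatorname{Var}(h_{j,u}^Hh_{j,v}/M)=\operatorname{tr}(R_{j,u}R_{j,v})/M^2=O(1/M)$$
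for all $u,v$, and $h_{j,u}^HZ_j/M$ also has variance $O(1/M)$. The $s_j$ are independent of the fading. So the received signal agrees with (3) unless some BS is silent.

Let the real and imaginary parts of $s_j$ each have the form $A\sum_ib_{j,i}v_{j,i}$, with independent uniform symbols in $[Q]$. Fix $\epsilon>0$ and take
$$A=Q^{\mu-1+2\epsilon},\qquad Q=\big\lfloor c_1M^{1/(2\mu+4\epsilon)}\big\rfloor .$$
For small $c_1$ we have $\|s_j\|^2\le c_0M$. The coefficients $c_{u,l}(b)$ are $O(Q)$. By Lemma 1, distinct coefficient vectors give noiseless received points at distance at least a constant times $Q^\epsilon$. The noise in (3) has bounded variance. Hence nearest-point detection recovers all intended symbols of a block with probability tending to one.

Consider the discrete channel from the symbols that BS $j$ sends to UT $u$ in a block to their detected values. It is memoryless across blocks. By Fano's inequality, its mutual information is $1-o(1)$ times its input entropy. Independent random outer codes achieve these rates simultaneously. Each UT obtains $(1-o(1))\,2\nu\log Q$ per data slot, which is the pre-log $(1-\tau/T)\nu/(\mu+2\epsilon)$. ∎

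By Fubini's theorem, one value of $\theta$ works for almost every $\sigma$ and for all of the countably many parameter choices. Scaling all pilots by a constant only changes the constants above.

Finally, the vectors $s_j$ and the noiseless received points are $O(\sqrt M)$ times smooth functions of $\sigma$. An error of $O(M^{-1/2})$ in the value of $\sigma$ used by the nodes moves them by $O(1)$. This is negligible compared with $Q^\epsilon$.

## Appendix C: Proof of Proposition 1

Each BS serves exactly one UT of each label. So $|\mathcal G_\gamma|=N(L-\tau)=:I$ for every $\gamma$.

Consider UT $u$ with label $k$. The number $\phi_u^Tf_{\gamma,k'}$ is always an integer. If $k\in J_\gamma$, it is nonzero exactly when $k'=k$. The contribution of BS $j$ in window $\gamma$ is of one of two kinds.

- If $k\in J_\gamma$ and $j$ serves $u$, it consists of the monomials $\sigma_{j,u}\alpha$ with $\alpha\in\mathcal A_\gamma(n)$. Each is multiplied by one intended symbol and a fixed nonzero integer. There are $S\tau$ such pairs $(j,\gamma)$, so $\nu=S\tau n^I$.
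- In every other case $\sigma_{j,u}\in\mathcal G_\gamma$. The contribution is then an integer combination of the elements of $\mathcal A_\gamma(n+1)$.

The second case occurs in at most $SK$ windows. If $S=N$, every BS serves $u$, and it occurs only in the $L-\tau$ windows that do not contain $k$.

The power of $\theta$ identifies $\gamma$. An intended monomial also contains exactly one variable $\sigma_{j,u}\notin\mathcal G_\gamma$. This variable identifies $j$ and separates the monomial from $\mathcal A_\gamma(n+1)$. So the listed monomials are distinct, and Lemma 4 applies with
$$\mu=S\tau n^I+SK(n+1)^I\quad(S<N),\qquad\mu=N\tau n^I+(L-\tau)(n+1)^I\quad(S=N).$$
As $n\to\infty$, the ratio $\nu/\mu$ tends to $\tau/(K+\tau)$ and $N\tau/(L+(N-1)\tau)$, respectively. ∎

## Appendix D: Proof of Proposition 2

Fix an integer $m\ge1$ and a code over $B$ blocks. We write $O(B)$ for a quantity bounded by $B$ times a constant that depends only on $N,L,T,P,\sigma,m$. In particular, the constant does not depend on $M$, the pilots or the code. Random pilots are handled by conditioning on them. Let $\mathcal Y$ collect all pilot observations and $\mathcal H$ all channels. The index $t$ runs over the data slots.

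### Part I: Reduction to $\tau$ inputs per BS

In a given block, put
$$\Psi_j=I+\sum_u\sigma_{j,u}\phi_u\phi_u^H,\qquad\Psi_0=I+\sum_u\phi_u\phi_u^H,\qquad\psi_u=\Psi_0^{-1/2}\phi_u .$$
Then $\|\psi_u\|\le1$. By Gaussian conditioning,
$$h_{j,u}=\sigma_{j,u}Y_j\Psi_j^{-1}\phi_u+\tilde h_{j,u}.$$
The errors $\tilde h_{j,u}$ have zero mean and covariance $\preceq\sigma_{j,u}I$. They are jointly independent of $\mathcal Y$, the messages and the transmitted signals. Define
$$s_j(t)=\Psi_0^{1/2}\Psi_j^{-1}Y_j^Hx_j(t),\qquad\tilde y_u(t)=\sum_j\sigma_{j,u}\psi_u^Hs_j(t)+\tilde z_u(t),\tag{7}$$
with fresh $\mathcal{CN}(0,1)$ noise $\tilde z_u(t)$.

The matrix $Y_j\Psi_j^{-1/2}$ has i.i.d. $\mathcal{CN}(0,1)$ entries, and $\Psi_j\succeq c_\sigma\Psi_0$ with $c_\sigma=\min(1,\min_{j,u}\sigma_{j,u})$. The power constraint gives $\mathbb E\|s_j(t)\|^2\le MT^2P/c_\sigma$. Put $\Lambda=\log(MT^2P/c_\sigma)$, which is positive for large $M$.

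The difference $y_u-\tilde y_u=\sum_j\tilde h_{j,u}^Hx_j+z_u-\tilde z_u$ has bounded variance in each slot. Also, $y_u$ contains independent unit noise. Therefore $I(W_{j,u};y_u|\tilde y_u,\mathcal H,\mathcal Y)=O(B)$. Since $(W_{j,u},\tilde y_u)$ is independent of $\mathcal H$ given $\mathcal Y$,
$$I(W_{j,u};y_u\,|\,\mathcal H,\mathcal Y)\le I(W_{j,u};\tilde y_u\,|\,\mathcal Y)+O(B).\tag{8}$$

From now on, all information quantities are conditioned on $\mathcal Y$. The pairs $\big((W_{j,u})_u,s_j\big)$ are then independent across $j$. By Fano's inequality and (8), it suffices to bound
$$\mathcal R=\sum_{j,u}I(W_{j,u};\tilde y_u).$$

### Part II: Ordering the pilot space

For a slot $t$ and $a\in[0,\Lambda]^L$, let $|a|=\sum_ua_u$ and
$$D_t(a)=\log\det\Big(I+\sum_ue^{a_u}\psi_u\psi_u^H\Big).$$
Put $\lambda_k=k/m$ and $a^0(t)=0$. For $k=1,\dots,m$, let $a^k(t)$ maximize
$$\lambda_k|a|-D_t(a)\qquad\text{subject to }a_u^{k-1}(t)\le a_u\le\Lambda\text{ for all }u .$$
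This construction resembles the principal partition of a polymatroid [19].

The derivative $\partial D_t/\partial a_u$ is the number $\ell_u<1$ of Lemma 3 for $v_u=e^{a_u/2}\psi_u$. Hence $a^m_u(t)=\Lambda$ for all $u$. First-order optimality gives
$$a_u^k(t)>a_u^{k-1}(t)\ \Longrightarrow\ \ell_u\le\lambda_k\ \text{ at }a^k(t).\tag{9}$$

Let $\Delta_k(t)=|a^k(t)|-|a^{k-1}(t)|$. For $k\ge2$, the point $a^k(t)$ is feasible in the problem that defines $a^{k-1}(t)$. So
$$\lambda_{k-1}\Delta_k(t)\le D_t(a^k(t))-D_t(a^{k-1}(t)).$$
This also holds for $k=1$, because $\lambda_0=0$. Let $\tau_t$ be the pilot length of the block containing $t$. The matrix $\sum_u\psi_u\psi_u^H$ has rank at most $\min(\tau_t,L)$, so $D_t(a^m)-D_t(0)\le\min(\tau_t,L)\Lambda$. Summing over $k$ yields
$$\sum_k\Delta_k(t)=L\Lambda,\qquad\sum_k\lambda_k\Delta_k(t)\le\Big(\min(\tau_t,L)+\frac Lm\Big)\Lambda.\tag{10}$$

For $0\le k\le m$, introduce the auxiliary observations
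$$O^k_{j,u}(t)=e^{(a_u^k(t)-\Lambda)/2}\,\psi_u^Hs_j(t)+z^k_{j,u}(t),$$
with independent $\mathcal{CN}(0,1)$ noises. An omitted index means that all of its values are included. Let $G_j^k=(O_j^0,\dots,O_j^k)$ and $G^k=(G_1^k,\dots,G_N^k)$. For $k\ge1$ define
$$E_k=\sum_jI(s_j;O_j^k\,|\,G_j^{k-1}),\qquad\eta^k_{j,u}=I(s_j;O^k_{j,u}\,|\,G_j^{k-1}),\qquad\Delta_k=\sum_t\Delta_k(t).$$
Each entry of $O_j^0$ has second moment at most 2, so $I(s_j;G_j^0)=O(B)$.

We claim that
$$E_k\le\lambda_k\sum_{j,u}\eta^k_{j,u}+O(B).\tag{11}$$
Expand $I(s_j;O_j^k|G_j^{k-1})$ over the slots by the chain rule. In slot $t$, apply Lemma 3 to $e^{-\Lambda/2}s_j(t)$, with $\mathcal F=(G_j^{k-1},O_j^k(<t))$. There are two cases for each $u$.

- If $a_u^k(t)=a_u^{k-1}(t)$, then $\mathcal F$ already contains an observation with the same gain. The term of $u$ is at most $\log2$.
- Otherwise its weight is at most $\lambda_k$, by (9).

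The observations are conditionally independent given $s_j$. Removing some of them from the conditioning can therefore only increase the mutual information. So
$$\sum_tI\big(s_j;O^k_{j,u}(t)\,\big|\,G_j^{k-1},O^k_j(<t)\big)\le\sum_tI\big(s_j;O^k_{j,u}(t)\,\big|\,G_j^{k-1},O^k_{j,u}(<t)\big)=\eta^k_{j,u},$$
which proves (11).

### Part III: One bound for each level

Fix $i\in\{0,\dots,m\}$ and give $G^i$ to every UT. Independence of the messages gives $\sum_uI(W_{j,u};G^i)\le I(s_j;G_j^i)$. Hence
$$\mathcal R\le\sum_{k\le i}E_k+\sum_{j,u}I(W_{j,u};\tilde y_u\,|\,G^i)+O(B).\tag{12}$$

Fix a UT $u$ and a BS $c$, which we regard as the interferer. The BSs remain independent given $G^i$, so
$$\begin{aligned}\sum_{j\ne c}I(W_{j,u};\tilde y_u|G^i)&\le I\big((s_j)_{j\ne c};\tilde y_u\,\big|\,G^i\big)\\&=I(s_1,\dots,s_N;\tilde y_u|G^i)-I\big(s_c;\sigma_{c,u}\psi_u^Hs_c+\tilde z_u\,\big|\,G_c^i\big).\end{aligned}\tag{13}$$

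A multiple of $O^i_{j,u}(t)$ estimates $\psi_u^Hs_j(t)$ with error variance $e^{\Lambda-a_u^i(t)}$. The first term in (13) is thus at most
$$\sum_t\log\Big(1+\sum_j\sigma_{j,u}^2e^{\Lambda-a_u^i(t)}\Big)\le\sum_t\big(\Lambda-a_u^i(t)\big)+O(B).$$

For the second term, note that $O^{i+1}_{c,u},\dots,O^m_{c,u}$ together are a degraded version of one observation of $\psi_u^Hs_c$ with power gain $m$. Lemma 2, the chain rule and conditional independence give
$$I\big(s_c;\sigma_{c,u}\psi_u^Hs_c+\tilde z_u\,\big|\,G_c^i\big)+O(B)\ge I\big(s_c;O^{i+1}_{c,u},\dots,O^m_{c,u}\,\big|\,G_c^i\big)\ge\sum_{k>i}\eta^k_{c,u}.$$

Now sum (13) over $c$ and $u$. Each message is counted $N-1$ times, and $\sum_{t,u}(\Lambda-a_u^i(t))=\sum_{k>i}\Delta_k$. Using (11) and (12), we obtain
$$\mathcal R\le\sum_{k\le i}E_k+\frac1{N-1}\sum_{k>i}\Big(N\Delta_k-\frac{E_k}{\lambda_k}\Big)+O(B),\qquad0\le i\le m.\tag{14}$$

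### Part IV: Averaging over the levels

The numbers $p_k=1/(1+(N-1)\lambda_k)$ lie in $(0,1)$ and decrease in $k$. So there is a distribution of $i$ on $\{0,\dots,m\}$ with $\Pr(i\ge k)=p_k$ for $k\in[m]$. Average (14) over it. The coefficient of $E_k$ is
$$p_k-\frac{1-p_k}{(N-1)\lambda_k}=0 .$$
What remains is
$$\mathcal R\le\sum_t\sum_k\Delta_k(t)F(\lambda_k)+O(B),\qquad F(\lambda)=\frac{N\lambda}{1+(N-1)\lambda}.$$

On $[0,\infty)$, the function $F$ is increasing and concave, with $F'\le N$. By Jensen's inequality and (10),
$$\sum_k\Delta_k(t)F(\lambda_k)\le L\Lambda\Big[F\Big(\frac{\min(\tau_t,L)}{L}\Big)+\frac Nm\Big].$$
A block with pilot length $\tau$ has $T-\tau$ data slots, and $LF(\tau/L)=NL\tau/(L+(N-1)\tau)$. Lengths $\tau>L$ give less than $\tau=L$. Therefore
$$\frac{\mathcal R}{BT}\le\Big(d^\star+\frac{NL}{m}\Big)\Lambda+O(1).$$
Since $\Lambda=\log M+O(1)$, the proposition follows by letting $M\to\infty$ and then $m\to\infty$. ∎

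## Appendix E: Proof of Proposition 3

The rate of UT $u$ is at most the mutual information between its Gaussian symbols and $y_u$, given $(\mathcal H,\mathcal Y)$. Inequality (8) holds with these symbols in place of the message.

In the channel (7), this mutual information is a difference of two terms of the form
$$\mathbb E\log\det\Big(I+\sum_j\sigma_{j,u}^2\Sigma_j\Big),$$
where the $\Sigma_j\succeq0$ have size at most $BT$. Replacing every $\sigma_{j,u}$ by one changes each term by $O(B)$.

After this replacement, all UTs observe the single vector $s=\sum_js_j$. Their symbols are independent, so the sum of their mutual informations is at most
$$I(s;\tilde y_1,\dots,\tilde y_L\,|\,\mathcal Y)\le\sum_t\min(\tau_t,L)\Lambda+O(B).$$
Dividing by $BT$ proves the claim. ∎

## Appendix F: Proof of Theorem 2(c)

Consider one of the $K$ networks in Algorithm 2. For all $j$ and $v$,
$$\phi_v^Tf_{j,i,l,e}=\frac{\theta^ew_i(\theta)}{g_{j,i,l}(\theta)\,g_{v,i,l}(\theta)}.\tag{15}$$

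*Interfering links.* Let $j\ne v$. The denominator in (15) vanishes only at points $p_{i,c}$. It has a double zero only when $c_j=c_v=l$. The polynomial $w_iq_{j,v}$ vanishes at every $p_{i,c}$, and it does so twice when $c_j=c_v$. Hence the denominator divides $w_iq_{j,v}$. All these polynomials are monic with integer roots. So (15) equals $1/q_{j,v}(\theta)$ times an integer polynomial of degree at most
$$(\kappa-1)+r\kappa+r\kappa-2\kappa=(2r-1)\kappa-1 .$$
Since $\sigma_{j,v}/q_{j,v}(\theta)\in\mathcal G$, the total interference at UT $v$ is an integer combination of the functions
$$\alpha\,\theta^{e},\qquad\alpha\in\mathcal A(\mathcal G,n+1),\quad0\le e<(2r-1)\kappa.\tag{16}$$

*Intended link.* For $j=v$, the intended symbols multiply the functions
$$\sigma_{v,v}\,\alpha\,\frac{\theta^ew_i(\theta)}{g_{v,i,l}(\theta)^2},\qquad\alpha\in\mathcal A(\mathcal G,n),\quad i,l\in[r],\quad0\le e<\kappa.\tag{17}$$
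The function $w_i/g_{v,i,l}^2$ has simple poles exactly at the $\kappa$ roots of $g_{v,i,l}$. These sets of roots are disjoint for different $(i,l)$. Suppose that
$$\sum_{i,l}\pi_{i,l}\,\frac{w_i}{g_{v,i,l}^2}=0$$
for polynomials $\pi_{i,l}$ of degree less than $\kappa$. Taking residues shows that each $\pi_{i,l}$ has $\kappa$ roots, and so is zero. The $r^2\kappa$ functions of $\theta$ in (17) are therefore linearly independent.

*Conclusion.* Different $\alpha$ contain different monomials in $\sigma$. The variable $\sigma_{v,v}$ occurs in (17) but not in (16). Grouping terms by their monomial in $\sigma$ shows that the functions in (16) and (17) together are linearly independent over $\mathbb R$. With $I=N(N-1)$, Lemma 4 applies with
$$\nu=r^2\kappa n^I,\qquad\mu=r^2\kappa n^I+(2r-1)\kappa(n+1)^I .$$
Letting $n\to\infty$ gives (6).

Finally, let $x=K/T$. The last claim is trivial for $x>1$. For $x\le1$, take $r=\lfloor x^{-1/3}\rfloor$. Then $r^2x\le x^{1/3}$, and
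$$\frac{2r-1}{r^2+2r-1}\le\frac2{r+1}\le2x^{1/3}.$$
So the right-hand side of (6) is at least $1-3x^{1/3}$. ∎
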